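\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LS}{\widehat{\mathcal{S}}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dop}{\simp^{\op}}
\newcommand{\DV}{\simp^{\V}}
\newcommand{\AlgV}{\mathrm{Alg}_{\mathrm{cat}}(\V)}
\newcommand{\CatV}{\mathrm{Cat}_{\infty}^{\V}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
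\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}

\title[Completion of Enriched $\infty$-Categories]{A Short Proof of the
Completion Theorem for Enriched $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gepner and Haugseng proved that, for any monoidal $\infty$-category
  $\V$, inverting the fully faithful and essentially surjective functors
  between categorical algebras in $\V$ amounts to passing to the complete
  ones. We give a short proof of this theorem that starts from the
  definitions. It uses no colimits in $\V$, no tensor product of enriched
  $\infty$-categories, no enriched Yoneda lemma, and no prior results on
  Segal spaces. The main step is the observation that a non-empty
  codiscrete groupoid is a retract of its double cone.
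\end{abstract}

\maketitle

\section{Introduction}

An $\infty$-category enriched in a monoidal $\infty$-category $\V$ can be
presented as a \emph{categorical algebra}, that is, an associative algebra
in $\V$ with a whole space of objects. Two objects may then be identified
either by a path in this space or by an invertible morphism, and the
algebra is called \emph{complete} when these notions agree. The main
theorem of Gepner and Haugseng says that the complete algebras give the
correct homotopy theory.

\begin{mainthm}[{\cite[Theorem 5.6.6]{GH}}]
  For every monoidal $\infty$-category $\V$, the complete categorical
  algebras form a reflective subcategory $\CatV \subseteq \AlgV$, and the
  reflection is the localization at the fully faithful and essentially
  surjective functors.
\end{mainthm}

The prototype is Rezk's theorem for Segal spaces \cite{Rezk}. We know of
two kinds of proof in the enriched case. The first follows Rezk in
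defining the completion of $\cC$ as the geometric realization of the
cotensors $\cC^{E^{n}}$, where $E^{n}$ has $n+1$ uniquely isomorphic
objects. In \cite{GH} the cotensors are obtained, for presentably monoidal
$\V$, from the presentability of $\AlgV$ and a colimit-preserving tensoring
over Segal spaces (see \cite{Hau} for a correction concerning the latter).
The argument goes on to compare three classes of weak equivalences. It uses
Rezk's description of the space of equivalences \cite[Theorem 6.2]{Rezk}
and a filtration argument showing that $E^{\bullet}$ is a cogroupoid
\cite[Theorem 5.2.5]{GH}, and it reaches a general $\V$ through Day
convolution. Chu and Haugseng \cite{CH} follow the same outline for
enriched $\infty$-operads, building the tensoring from a theory of inner
anodyne maps.

The second kind of proof finds the completion among the enriched presheaves
on $\cC$. Hinich \cite[\S 7.2]{Hin} does this using his enriched Yoneda
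lemma and his construction of enriched $\infty$-categories from
left-tensored ones. Reutter and Zetto \cite[\S 7]{RZ} use their equivalence
between categorical algebras and marked presentable $\V$-modules. These
deductions are brief, but each comes at the end of a substantial theory of
enriched presheaves.

Here we keep Rezk's formula and dispense with both sets of prerequisites.
We place $\AlgV$ inside an ordinary presheaf $\infty$-category, where
cotensors exist automatically, and show directly that the maps between the
$\cC^{E^{n}}$ are fully faithful. The reason is as follows. Viewing $E^{n}$
as a simplicial set, the product $\Delta^{k} \times E^{n}$ is the join of
$k+1$ copies of $E^{n}$. If each copy is replaced by its double cone
$\Delta^{0} \star E^{n} \star \Delta^{0}$, the Segal condition takes the
join apart at the cone points. This is enough, because $E^{n}$ is a retract
of its double cone. The rest of the theorem then follows from descent for
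spaces, for all $\V$ at once.

Several ingredients are borrowed. The formula for the completion, and the
use of descent to compute its mapping objects, come from \cite[\S 14]{Rezk}
and \cite[\S 5.6]{GH}. The presheaf model is that of \cite[\S 4.5]{GH},
where it is credited to Jeremy Hahn; we reprove the version we need. The
device of labelling simplicial sets over $\Delta^{k}$ by objects of $\V$ is
taken from \cite{CH,Hau}. Full faithfulness of the maps between cotensors
is also an intermediate result in \cite{Rezk,GH}. What we believe to be new
is its proof by a retraction, which needs no previous knowledge of the
cotensors, together with the resulting route to the theorem.

\subsection{Overview}
In \S\ref{sec:psh} we recall the definitions, embed categorical algebras in
presheaves, and record the formal properties of fully faithful maps. In
\S\ref{sec:loc} we give the retract argument, construct the completion, and
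deduce the theorem.

\subsection{Notation and Terminology}
We fix three nested universes, and write $\cS$ and $\LS$ for the
$\infty$-categories of small and of large spaces. Throughout, $\V$ is an
arbitrary, possibly large, monoidal $\infty$-category. As in \cite{GH}, its
mapping spaces are taken to be small (see Remark~\ref{rmk:size}). We regard
simplicial sets as levelwise discrete simplicial spaces, and write $\star$
for their join.

Besides straightening and the Yoneda lemma for $\infty$-categories, we use
the following general facts.
\begin{enumerate}[(A)]
\item\label{F:exp} If $\cW \to \mathcal{B}$ is a coCartesian fibration,
  there is a Cartesian fibration $\mathcal{Q} \to \mathcal{B}$ with
  $\Fun_{\mathcal{B}}(K,\mathcal{Q}) \simeq
  \Fun(\cW\times_{\mathcal{B}}K,\LS)$, naturally in $K \to \mathcal{B}$.
  Its fibres are $\Fun(\cW_{b},\LS)$, and its transport functors are given
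  by precomposition with those of $\cW$ (dual of
  \cite[Corollary 3.2.2.13]{HTT}).
\item\label{F:desc} Geometric realization of simplicial spaces commutes
  with finite products and with base change along a map of spaces. If all
  the naturality squares of $Y_{\bullet} \to Z_{\bullet}$ are pullbacks,
  then $Y_{n} \simeq |Y_{\bullet}| \times_{|Z_{\bullet}|} Z_{n}$
  (\cite[\S 5.5.8 and Theorem 6.1.3.9]{HTT}).
\item\label{F:loc} Let $L$ be an endofunctor of an $\infty$-category and
  $\eta \colon \mathrm{id} \to L$ a natural transformation such that
  $\eta L$ and $L\eta$ are equivalences. Then $L$ is left adjoint to the
  inclusion of its essential image, and exhibits this image as the
  localization at the morphisms inverted by $L$
  (\cite[Propositions 5.2.7.4 and 5.2.7.12]{HTT}).
\end{enumerate}

\section{Categorical Algebras and Presheaves}\label{sec:psh}

In this section we translate the definitions of \cite{GH} into statements
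about presheaves of spaces.

\subsection{Basic Definitions}
The monoidal structure on $\V$ is a coCartesian fibration
$\V^{\otimes} \to \Dop$. We write $\V_{n}$ for its fibres and
$\phi^{*} \colon \V_{n} \to \V_{m}$ for the transport along
$\phi \colon [m] \to [n]$. The inclusions
$\rho_{i} \colon \{i-1,i\} \hookrightarrow [n]$ give an equivalence
$\V_{n} \simeq \V^{\times n}$, written $v \mapsto (v_{1},\ldots,v_{n})$. In
particular $\V_{0}$ is contractible; we call its object $e$.

For a space $X$, let $\cosk X$ be the simplicial space
$[n] \mapsto X^{n+1}$, and let $\Dop_{X} \to \Dop$ be the associated left
fibration. If $X$ is a set, $\cosk X$ is the nerve of the codiscrete
groupoid on $X$.

\begin{defn}
  A \emph{categorical algebra} with space of objects $X \in \cS$ is a
  functor $\cC \colon \Dop_{X} \to \V^{\otimes}$ over $\Dop$ that sends
  morphisms lying over inert maps (inclusions of subintervals) to
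  coCartesian morphisms. These span a full subcategory of
  $\Fun_{\Dop}(\Dop_{X},\V^{\otimes})$, contravariantly functorial in $X$,
  and $\AlgV \to \cS$ is the corresponding Cartesian fibration.
\end{defn}

\begin{defn}
  The unit algebra is the coCartesian section
  $I \colon \Dop \to \V^{\otimes}$. For a set $S$, let $E_{S}$ be the
  composite of $I$ with $\Dop_{S} \to \Dop$, and put
  $E^{n} := E_{\{0,\ldots,n\}}$. For $\cC \in \AlgV$ set
  \[ \iota_{n}\cC := \Map(E^{n},\cC), \qquad
     \iota\cC := |\iota_{\bullet}\cC|. \]
  Points of $\iota_{1}\cC$ are called \emph{equivalences in $\cC$}. We say
  that $\cC$ is \emph{complete} if $\iota_{0}\cC \to \iota\cC$ is an
  equivalence, and write $\CatV$ for the full subcategory of complete
  algebras.
\end{defn}

\begin{defn}\label{defn:ffes}
  A morphism $F \colon \cC \to \cD$ in $\AlgV$ is \emph{fully faithful} if
  all the maps $\cC(x,y) \to \cD(Fx,Fy)$ are equivalences. It is
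  \emph{essentially surjective} if for each object $d$ of $\cD$ there is an
  equivalence in $\cD$ from $d$ to an object of the form $Fc$.
\end{defn}

\subsection{The Nerve of a Categorical Algebra}
Let $p \colon \DV \to \simp$ be the \emph{Cartesian} fibration for the
functor $[n] \mapsto \V_{n}$, and let $\cP := \Fun((\DV)^{\op},\LS)$. We
identify each $v \in \DV$ with the presheaf it represents.

For $T \in \cP$ put $\ob T := T(e)$. Since $\Map(e,v)$ is the set of
vertices of $p(v)$, the functor $\ob$ has the right adjoint
\[ JX := p^{*}\cosk X. \]
At $v \in \V_{n}$ the unit of this adjunction is a map
$T(v) \to (\ob T)^{n+1}$. We write $T(v;x)$ for its fibre at
$x = (x_{0},\ldots,x_{n})$.

\begin{defn}
  We call $T \in \cP$ a \emph{Segal presheaf} if the maps
  \[ T(v) \to T(v_{1}) \times_{\ob T} \cdots \times_{\ob T} T(v_{n}) \]
  are equivalences, or equivalently if all the maps
  $T(v;x) \to \prod_{i} T(v_{i};x_{i-1},x_{i})$ are. We call $T$
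  \emph{locally representable} if $\ob T$ is small and the presheaf
  $T(-;x,y)$ on $\V$ is representable for all $x,y \in \ob T$.
\end{defn}

\begin{propn}\label{propn:nerve}
  There is a fully faithful functor $N \colon \AlgV \to \cP$ such that
  $\ob N\cC$ is the space of objects of $\cC$ and
  \[ N\cC(v;x) \simeq \Map_{\V_{n}}(v,\cC(x)). \]
  Its essential image consists of the locally representable Segal
  presheaves.
\end{propn}

\begin{proof}
  Put $\cW := (\DV)^{\op}$, the coCartesian fibration over $\Dop$ for
  $[n] \mapsto \V_{n}^{\op}$. The twisted arrow left fibrations over
  $\V_{n}^{\op} \times \V_{n}$ are natural in $[n]$, so they unstraighten
  to a left fibration over $\cW \times_{\Dop} \V^{\otimes}$. This
  classifies the fibrewise mapping space functor (cf.~\cite[\S 5]{BGN}).
  By \ref{F:exp} it corresponds to a functor
  $j \colon \V^{\otimes} \to \mathcal{Q}$ over $\Dop$ that is the Yoneda
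  embedding on each fibre. On morphisms $w \to w'$ lying over
  $\phi \colon [m] \to [n]$, the functor $j$ is the map
  \[ \Map(\phi^{*}w,w') \to
     \Nat\bigl(\Map(-,w),\Map(\phi^{*}(-),w')\bigr), \qquad
     f \mapsto f \circ \phi^{*}(-), \]
  which is an equivalence by the Yoneda lemma. So $j$ is fully faithful.

  The projection $\cW \times_{\Dop} \Dop_{X} \to \cW$ is the left fibration
  for $JX$. Composition with $j$ therefore gives fully faithful functors
  \[ \Fun_{\Dop}(\Dop_{X},\V^{\otimes}) \hookrightarrow
     \Fun(\cW \times_{\Dop} \Dop_{X},\LS) \simeq \cP_{/JX}, \]
  natural in $X$. The image consists of those $T \to JX$ whose fibre at
  each $x \in X^{n+1}$ is a representable presheaf on $\V_{n}$. For $n=0$
  this says that the adjoint map $\ob T \to X$ is an equivalence.
  Unstraightening over $\cS$, we get a full embedding of $\AlgV$ in the
  $\infty$-category of triples $(X,T,\ob T \xrightarrow{\sim} X)$, that is,
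  in the full subcategory of $\cP$ where $\ob T$ is small. This is $N$.

  A locally representable Segal presheaf $T$ has $T(-;x)$ representable on
  $\V_{n} \simeq \V^{\times n}$ for all $x$, and so comes from a functor
  $A \colon \Dop_{X} \to \V^{\otimes}$ over $\Dop$. It remains to see that
  such a functor is a categorical algebra exactly when its presheaf is
  Segal. By the Yoneda lemma, the Segal condition says that the comparison
  map $\phi^{*}A(x) \to A(\phi^{*}x)$ is an equivalence whenever $\phi$ is
  one of the $\rho_{i}$. This implies the same for every inert $\phi$,
  since the functors $\rho_{l}^{*}$ jointly detect equivalences and each
  $\phi\rho_{l}$ is some $\rho_{i}$.
\end{proof}

From now on we suppress $N$ and regard $\AlgV$ as a full subcategory of
$\cP$.

\subsection{Fully Faithful Maps}

\begin{defn}
  A map $f \colon T \to U$ in $\cP$ is \emph{fully faithful} if
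  \[ T \to U \times_{J\ob U} J\ob T \]
  is an equivalence, i.e.\ if all the maps $T(v;x) \to U(v;fx)$ are. It is
  \emph{surjective on objects} if $\ob f$ is surjective on $\pi_{0}$.
\end{defn}

For categorical algebras this agrees with Definition~\ref{defn:ffes}, by
the Segal condition and the Yoneda lemma. If $f$ is fully faithful then, by
adjunction, for every $A \in \cP$ we have
\begin{equation}\label{eq:lift}
  \Map(A,T) \simeq
  \Map(A,U) \times_{\Map(\ob A,\ob U)} \Map(\ob A,\ob T).
\end{equation}

\begin{lemma}\label{lem:ff}
  Let $f \colon T \to U$ and $g \colon U \to U'$ be maps in $\cP$.
  \begin{enumerate}[(i)]
  \item If $f$ is fully faithful and $\ob f$ is an equivalence, then $f$ is
    an equivalence.
  \item If $g$ is fully faithful, then $f$ is so if and only if $gf$ is.
  \item Suppose $f$ is fully faithful and surjective on objects. If $gf$ is
    fully faithful, so is $g$. If $T$ is a categorical algebra and $\ob U$
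    is small, then $U$ is a categorical algebra.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Parts (i) and (ii) are immediate from the definition. In (iii), every
  tuple of objects of $U$ is equivalent to one of the form $fx$, and
  $U(-;fx) \simeq T(-;x)$. Full faithfulness of $g$, the Segal condition,
  and representability can all be checked one tuple at a time.
\end{proof}

\begin{lemma}\label{lem:E}
  There is an equivalence $E_{S} \simeq e \times JS$, natural in the set
  $S$. In particular $\iota_{0}\cC \simeq \ob\cC$.
\end{lemma}

\begin{proof}
  The unique object of $E^{0}$ gives a map $e \to E^{0}$. At $v \in \V_{n}$
  this is the map $\Map_{\V_{n}}(v,s^{*}e) \to \Map_{\V_{n}}(v,I([n]))$,
  where $s \colon [n] \to [0]$. It is an equivalence because $I$ is a
  coCartesian section. The map $E_{S} \to E^{0}$ is fully faithful, and
  $J(*)$ is terminal, so $E_{S} \simeq E^{0} \times JS$.
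\end{proof}

\begin{lemma}\label{lem:descent}
  Let $T_{\bullet}$ be a simplicial object of $\cP$ whose structure maps
  are all fully faithful, and let $T := |T_{\bullet}|$. Then:
  \begin{enumerate}[(i)]
  \item The maps $T_{n} \to T$ are fully faithful.
  \item If $A \in \cP$ and $\ob A$ is a finite set, then
    $|\Map(A,T_{\bullet})| \simeq \Map(A,T)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $v \in \V_{k}$, the naturality squares of
  $T_{\bullet}(v) \to (\ob T_{\bullet})^{k+1}$ are pullbacks by hypothesis,
  and the target has realization $(\ob T)^{k+1}$. So (i) follows from
  \ref{F:desc}. Now \eqref{eq:lift} gives
  \[ \Map(A,T_{\bullet}) \simeq
     \Map(A,T) \times_{(\ob T)^{\ob A}} (\ob T_{\bullet})^{\ob A}, \]
  and (ii) follows because realization commutes with base change and finite
  products.
\end{proof}

\section{The Localization Theorem}\label{sec:loc}

We now prove the theorem. All cotensors and colimits in this section are
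formed in $\cP$.

\subsection{Cotensors}
For $T \in \cP$ and a set $S$, let $T^{JS}$ be the internal Hom of
presheaves, so that $T^{JS}(v) \simeq \Map(v \times JS,T)$.

\begin{propn}\label{propn:key}
  Let $T$ be a Segal presheaf and $S' \to S$ a map of non-empty sets. Then
  $T^{JS} \to T^{JS'}$ is fully faithful.
\end{propn}

For the proof we fix $T$ and an object $v \in \V_{k}$. The functor $p$
gives a map of presheaves $v \to p^{*}\Delta^{k}$, and for a simplicial
space $K$ over $\Delta^{k}$ we put
\[ M(K) := \Map(v \times_{p^{*}\Delta^{k}} p^{*}K,\, T). \]
The functor $M$ takes colimits to limits, since $p^{*}$ and base change
preserve colimits. For $\phi \colon \Delta^{m} \to \Delta^{k}$, the
universal property of the Cartesian morphism $\phi^{*}v \to v$ says that
$v \times_{p^{*}\Delta^{k}} p^{*}\Delta^{m} \simeq \phi^{*}v$. Hence
$M(\Delta^{m}) \simeq T(\phi^{*}v)$. We need one consequence of the Segal
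condition, a simple relative of Joyal's lemma on joins
\cite[Lemma 2.1.2.3]{HTT}.

\begin{lemma}\label{lem:cut}
  For simplicial sets $K$ and $L$ and any map
  $K \star \Delta^{0} \star L \to \Delta^{k}$, the functor $M$ takes the
  following square to a pullback:
  \[
  \begin{tikzcd}
    \Delta^{0} \arrow{r} \arrow{d} & \Delta^{0} \star L \arrow{d} \\
    K \star \Delta^{0} \arrow{r} & K \star \Delta^{0} \star L.
  \end{tikzcd}
  \]
\end{lemma}

\begin{proof}
  Put $\Delta^{-1} := \emptyset$. If $K = \Delta^{a}$ and $L = \Delta^{b}$
  with $a,b \geq -1$, the claim follows from the Segal condition. In
  general, the square is the colimit in simplicial spaces of the squares of
  this kind, indexed by the pairs $(\Delta^{a} \to K,\ \Delta^{b} \to L)$.
  Indeed, in each degree each corner is, naturally in $K$ and $L$, a sum of
  terms $K_{i} \times L_{j}$ with $i,j \geq -1$, where
  $K_{-1} = L_{-1} = *$. Moreover
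  $K_{i} \simeq \colim_{\Delta^{a} \to K}(\Delta^{a})_{i}$, and likewise
  for $L$, because a presheaf of spaces on the augmented simplex category
  is the colimit of the representables over it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:key}]
  For a simplicial set $Q$, consider the join of $k+1$ copies
  $Q^{(0)},\ldots,Q^{(k)}$ of $Q$. It lies over
  $\Delta^{0} \star \cdots \star \Delta^{0} = \Delta^{k}$, and restriction
  gives a map
  \[ r(Q) \colon M(Q^{(0)} \star \cdots \star Q^{(k)}) \to
     \prod_{i=0}^{k} M(Q^{(i)}), \]
  contravariantly functorial in $Q$. Call a map $Q' \to Q$ \emph{good} if
  the resulting square $r(Q) \to r(Q')$ is a pullback. A retract of a good
  map is good.

  If $Q = \cosk S$, the join is $\Delta^{k} \times \cosk S$, since both are
  the nerve of $[k] \times S$ preordered by the first coordinate. Thus
  $r(\cosk S)$ is the map
  \[ T^{JS}(v) \to (\ob T^{JS})^{k+1}, \]
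  and we must show that $u \colon \cosk S' \to \cosk S$ is good.

  Let $\overline{Q} := \Delta^{0} \star Q \star \Delta^{0}$ be the double
  cone on $Q$. In the join of $k+1$ copies of $\overline{Q}$, the last
  vertex of $\overline{Q}^{(i-1)}$ and the first vertex of
  $\overline{Q}^{(i)}$ span an edge over $\{i-1,i\}$. Applying
  Lemma~\ref{lem:cut} at each of these $2k$ vertices identifies
  $M(\overline{Q}^{(0)} \star \cdots \star \overline{Q}^{(k)})$ with
  \[ M(\overline{Q}^{(0)}) \times_{\ob T} T(v_{1}) \times_{\ob T}
     M(\overline{Q}^{(1)}) \times_{\ob T} \cdots \times_{\ob T} T(v_{k})
     \times_{\ob T} M(\overline{Q}^{(k)}). \]
  In other words, $r(\overline{Q})$ is, naturally in $Q$, a base change of
  the fixed map $\prod_{i=1}^{k} T(v_{i}) \to (\ob T)^{2k}$. By
  cancellation for pullback squares, the double cone on any map is good.

  Finally, $u$ is a retract of its double cone $\overline{u}$. A map from a
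  simplicial set to $\cosk S$ is the same as a function from its vertices
  to $S$. So we may choose $s' \in S'$ and obtain compatible retractions by
  sending both cone points to $s'$ in the source of $u$, and to the image
  of $s'$ in the target.
\end{proof}

\subsection{Completion}

\begin{defn}
  For $\cC \in \AlgV$ let
  \[ \widehat{\cC} := \bigl|\cC^{J[\bullet]}\bigr|, \]
  where $[n]$ is regarded as a set. Let
  $\eta_{\cC} \colon \cC \simeq \cC^{J[0]} \to \widehat{\cC}$ be the
  canonical map, which is natural in $\cC$.
\end{defn}

\begin{propn}\label{propn:completion}
  Let $\cC$ be a categorical algebra.
  \begin{enumerate}[(i)]
  \item The map $\eta_{\cC}$ is fully faithful, and $\ob\eta_{\cC}$ is the
    canonical map $\iota_{0}\cC \to \iota\cC$. In particular $\eta_{\cC}$
    is surjective on objects.
  \item The presheaf $\widehat{\cC}$ is a categorical algebra.
  \item The simplicial space $\iota_{\bullet}\widehat{\cC}$ is constant. In
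    particular $\widehat{\cC}$ is complete.
  \end{enumerate}
\end{propn}

\begin{proof}
  By Proposition~\ref{propn:key} we can apply Lemma~\ref{lem:descent} to
  $\cC^{J[\bullet]}$, so $\eta_{\cC}$ is fully faithful. Define a presheaf
  on non-empty finite sets by $G(S) := \Map(E_{S},\cC)$. As $J$ preserves
  products, Lemma~\ref{lem:E} gives
  $E_{S} \times J[n] \simeq E_{S \times [n]}$. By
  Lemma~\ref{lem:descent}(ii) we therefore have, naturally in $S$,
  \begin{equation}\label{eq:sing}
    \Map(E_{S},\widehat{\cC}) \simeq
    \bigl|\Map(E_{S},\cC^{J[\bullet]})\bigr| \simeq
    \bigl|G(S \times [\bullet])\bigr|.
  \end{equation}
  Taking $S = *$ completes the proof of (i).

  The fibres of $\iota_{n}\cC \to (\ob\cC)^{n+1}$ are mapping spaces in
  $\Fun_{\Dop}(\Dop_{\{0,\ldots,n\}},\V^{\otimes})$. They are small, since
  the source is small and $\V^{\otimes}$ is locally small. Hence $\iota\cC$
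  is small, and (ii) follows from Lemma~\ref{lem:ff}(iii).

  For (iii), by \eqref{eq:sing} it is enough to show that
  $S \mapsto |G(S \times [\bullet])|$ takes all maps to equivalences. This
  holds for \emph{every} presheaf $G$ on non-empty finite sets. The
  property is stable under colimits in $G$, so we may assume that
  $G = \Hom(-,R)$ is representable. Then $G(S \times [\bullet])$ is
  $\cosk(R^{S})$, the nerve of a category with a terminal object, and its
  realization is contractible for all $S$.
\end{proof}

The last step is an analogue of the homotopy invariance of the singular
construction attached to an interval, as in \cite{MV}.

\subsection{Inverting the Fully Faithful and Essentially Surjective Functors}
It remains to identify the maps that completion inverts. For a fully
faithful map $\cC \to \cD$, the case $A = E^{n}$ of \eqref{eq:lift} reads
\begin{equation}\label{eq:iota}
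  \iota_{n}\cC \simeq
  \iota_{n}\cD \times_{(\ob\cD)^{n+1}} (\ob\cC)^{n+1}.
\end{equation}
This lets us use an argument familiar from Segal spaces (see for instance
\cite[\S 2]{HS}).

\begin{lemma}\label{lem:whitehead}
  Let $F \colon \cC \to \cD$ be a fully faithful and essentially surjective
  map of categorical algebras. If $s_{0} \colon \iota_{0} \to \iota_{1}$ is
  an equivalence for both $\cC$ and $\cD$, then $F$ is an equivalence.
\end{lemma}

\begin{proof}
  For both algebras, $s_{0}$ identifies the endpoint map
  $\iota_{1} \to \iota_{0} \times \iota_{0}$ with the diagonal, whose
  fibres are the path spaces of $\iota_{0}$. So \eqref{eq:iota} for $n=1$
  says that $\ob F$ induces equivalences on path spaces, and essential
  surjectivity says that it is surjective on $\pi_{0}$. Thus $\ob F$ is an
  equivalence, and Lemma~\ref{lem:ff}(i) applies.
\end{proof}

\begin{propn}\label{propn:inverted}
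  A map $F \colon \cC \to \cD$ of categorical algebras is fully faithful
  and essentially surjective if and only if
  $\widehat{F} \colon \widehat{\cC} \to \widehat{\cD}$ is an equivalence.
\end{propn}

\begin{proof}
  We have $\widehat{F}\eta_{\cC} \simeq \eta_{\cD}F$, and both maps $\eta$
  are fully faithful and surjective on objects. By Lemma~\ref{lem:ff}(ii)
  and (iii), $F$ is fully faithful if and only if $\widehat{F}$ is. By
  \eqref{eq:iota} for $\eta_{\cD}$, there is an equivalence from $d$ to
  $Fc$ in $\cD$ if and only if there is one from $\eta d$ to
  $\widehat{F}\eta c$ in $\widehat{\cD}$. Since the maps $\eta$ are
  surjective on objects, $F$ is essentially surjective if and only if
  $\widehat{F}$ is. Finally, by Proposition~\ref{propn:completion}(iii) and
  Lemma~\ref{lem:whitehead}, $\widehat{F}$ has both properties exactly when
  it is an equivalence.
\end{proof}

\begin{thm}\label{thm:main}
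  For every monoidal $\infty$-category $\V$, the functor
  $\cC \mapsto \widehat{\cC}$ is left adjoint to the inclusion
  $\CatV \hookrightarrow \AlgV$. It inverts precisely the fully faithful
  and essentially surjective functors, and it exhibits $\CatV$ as the
  localization of $\AlgV$ at this class.
\end{thm}

\begin{proof}
  Write $L\cC := \widehat{\cC}$. By Proposition~\ref{propn:completion}, $L$
  is an endofunctor of $\AlgV$ with complete values. If $\cC$ is complete,
  then $\eta_{\cC}$ is fully faithful and an equivalence on objects, hence
  an equivalence. So the essential image of $L$ is $\CatV$, and $\eta L$ is
  an equivalence.

  Each $\eta_{\cC}$ is fully faithful and surjective on objects, and so
  also essentially surjective, by means of degenerate equivalences. Thus
  $L\eta$ is an equivalence by Proposition~\ref{propn:inverted}. The
  theorem now follows from \ref{F:loc} and
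  Proposition~\ref{propn:inverted}.
\end{proof}

\begin{remark}
  Some inputs to the earlier proofs are consequences of this one. Applying
  \eqref{eq:iota} to $\eta_{\cC}$ shows that $\iota_{\bullet}\cC$ is the
  \v{C}ech nerve of $\iota_{0}\cC \to \iota\cC$, and so a groupoid object
  \cite[Corollary 5.2.7]{GH}. Applying Lemma~\ref{lem:whitehead} to
  $\eta_{\cC}$ shows that $\cC$ is complete as soon as
  $\iota_{0}\cC \to \iota_{1}\cC$ is an equivalence, and the converse
  follows from Proposition~\ref{propn:completion}(iii); this recovers
  \cite[Corollary 5.2.10]{GH}. Taking $\V = *$ and omitting the
  representability condition throughout gives the completion theorem for
  Segal spaces.
\end{remark}

\begin{remark}\label{rmk:size}
  We used the smallness of the mapping spaces of $\V$ only to know that
  $\iota\cC$ is small, which is also needed in the proof of
  \cite[Theorem 5.6.6]{GH}. Some such convention is unavoidable, since a
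  group $G$, viewed as a category with one object, has $\iota \simeq BG$.
  If $\V$ has large mapping spaces, the same proof applies once large
  spaces of objects are allowed.
\end{remark}

\begin{thebibliography}{BGN18}

\bibitem[BGN18]{BGN}
C.~Barwick, S.~Glasman, and D.~Nardin,
\emph{Dualizing cartesian and cocartesian fibrations},
Theory Appl. Categ. \textbf{33} (2018), 67--94.

\bibitem[CH20]{CH}
H.~Chu and R.~Haugseng,
\emph{Enriched $\infty$-operads},
Adv. Math. \textbf{361} (2020), 106913; arXiv:1707.08049.

\bibitem[GH15]{GH}
D.~Gepner and R.~Haugseng,
\emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads},
Adv. Math. \textbf{279} (2015), 575--716; arXiv:1312.3178.

\bibitem[Hau23]{Hau}
R.~Haugseng,
\emph{On the tensor product of enriched $\infty$-categories},
arXiv:2311.13362.

\bibitem[HS23]{HS}
F.~Hebestreit and J.~Steinebrunner,
\emph{A short proof that Rezk's nerve is fully faithful},
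arXiv:2312.09889.

\bibitem[Hin20]{Hin}
V.~Hinich,
\emph{Yoneda lemma for enriched $\infty$-categories},
Adv. Math. \textbf{367} (2020), 107129; arXiv:1805.07635.

\bibitem[Lur09]{HTT}
J.~Lurie,
\emph{Higher Topos Theory},
Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky,
\emph{$\mathbf{A}^{1}$-homotopy theory of schemes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

\bibitem[RZ25]{RZ}
D.~Reutter and M.~Zetto,
\emph{Enriched $\infty$-categories as marked module categories},
arXiv:2501.07697.

\bibitem[Rez01]{Rezk}
C.~Rezk,
\emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\end{thebibliography}

\end{document}
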